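\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title[Rearranged products of positive contractions]{Rearranged products of positive contractions and the generalized Paszkiewicz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
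Ando, Miyamoto and Ozawa proved Paszkiewicz's conjecture that $T_n\cdots T_1$ converges strongly whenever $T_1\ge T_2\ge\cdots$ are positive contractions on a Hilbert space. They also proposed a generalization in which the factors are taken in any order tending to infinity. We prove that $T_{\sigma(n)}\cdots T_{\sigma(1)}$ converges strongly whenever $\sigma(n)=n+O(n^{3/4})$, and we construct a divergent product in which $\sigma$ is a permutation with $\sigma(n)=n+O(n^{3/4}\log^5 n)$. Hence the generalized conjecture is false, and $3/4$ is the critical exponent. For sequences that decrease only after a delay, we find exactly which delays guarantee convergence.
\end{abstract}

\maketitle

\noindent
{\bf Mathematics Subject Classification (2020)} 47A63, 47A65.\\
Keywords: positive contractions, operator products, rearrangements, alternating projections

\tableofcontents

\section{Introduction}

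Let $T_1\ge T_2\ge\cdots$ be positive contractions on a separable infinite-dimensional Hilbert space $H$. Write $T$ for their limit in the strong operator topology (SOT), and $P$ for the projection onto $\ker(1-T)=\bigcap_n\ker(1-T_n)$. Paszkiewicz conjectured in 2018 that $T_n\cdots T_1$ converges strongly. Ando \cite{Ando} showed that the limit can only be $P$ and treated several cases, and Ando, Miyamoto and Ozawa \cite{AMO} proved the conjecture.

Their proof uses the order of the factors at every step. To ask whether the order matters, call $\sigma\colon\N\to\N$ \emph{proper} if $\sigma(n)\to\infty$, and put
\[
S_n^\sigma=T_{\sigma(n)}\cdots T_{\sigma(1)}.
\]
The following statement is introduced in \cite[\S3]{AMO} as a property of the sequence $(T_n)$.

\begin{conjecture}[Generalized Paszkiewicz conjecture]\label{conj}
$S_n^\sigma\to P$ {\rm(SOT)} for every proper map $\sigma$.
\end{conjecture}

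It is shown there that $(S_n^\sigma)^*\to P$ (SOT) for every proper $\sigma$, and that $S_n^\sigma\to P$ (SOT) in each of the following cases.
\begin{itemize}
\item[(a)] The von Neumann algebra $W^*(T_1,T_2,\dots)$ is finite.
\item[(b)] For some $\delta>0$ and all large $n$, the spectrum of $T_n$ misses $(1-\delta,1)$.
\item[(c)] $\sum_n\|T_n-T\|<\infty$, and the fibres of $\sigma$ have bounded size.
\end{itemize}
Each of these restricts the operators, and we know of no later progress on Conjecture \ref{conj}. For products of finitely many projections in arbitrary order, weak convergence is due to Amemiya and Ando \cite{AA}, while strong convergence fails by work of Paszkiewicz \cite{Pas} and Kopeck\'a and M\"uller \cite{KM}; see also \cite{KP}. Conditions on the order that ensure convergence of products of projections are studied in \cite{Hal,Sak,EM}. There every factor recurs infinitely often, and no monotonicity is assumed.

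Our main result extends the theorem of \cite{AMO}, which is the case $\sigma(n)=n$, with no restriction on the operators. It also disproves Conjecture \ref{conj}.

\begin{theorem}\label{thm main}
The following hold.
\begin{itemize}
\item[(1)] If $\sigma\colon\N\to\N$ satisfies $\sigma(n)=n+O(n^{3/4})$, then $S_n^\sigma\to P$ {\rm(SOT)} for every decreasing sequence $(T_n)$ of positive contractions.
\item[(2)] There are a permutation $\sigma$ of $\N$ with $\sigma(n)=n+O(n^{3/4}\log^5n)$ and a decreasing sequence $(T_n)$ of positive contractions on $H$ such that $S_n^\sigma$ does not converge strongly. Moreover, each $1-T_n$ has finite rank and $\|T_n-T\|\to0$.
\end{itemize}
\end{theorem}

Thus the condition $\sigma(n)=n+O(n^\alpha)$ guarantees convergence if and only if $\alpha\le3/4$. Part (1) comes from a more general statement. Let $d\colon\N\to\N$ be nondecreasing. A sequence $(R_n)$ of positive contractions is \emph{$d$-decreasing} if
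\[
R_m\le R_n\qquad\text{whenever }m\ge n+d(n).
\]
For $d\equiv1$ this means that the sequence is decreasing. A family of self-adjoint operators is a \emph{chain} if any two of its members are comparable.

\begin{theorem}\label{thm delay}
Let $d\colon\N\to\N$ be nondecreasing.
\begin{itemize}
\item[(1)] Suppose that $\sum_n d(n)^{-4/3}=\infty$. If $(R_n)$ is $d$-decreasing and forms a chain, then $R_n\cdots R_1$ converges strongly to the projection onto $\bigcap_n\ker(1-R_n)$.
\item[(2)] The same conclusion holds for all $d$-decreasing sequences on $H$, chains or not, if and only if $\sum_n d(n)^{-2}=\infty$.
\end{itemize}
\end{theorem}

A logarithmic gap remains in the case of chains: we do not decide whether the series condition in Theorem \ref{thm delay}(1) is necessary.

In \S\ref{sec convergence} we prove Theorem \ref{thm delay} and Theorem \ref{thm main}(1). In \S\ref{sec counterexample} we construct the counterexample. We then show that finiteness in (a) is the exact condition on the algebra (Corollary \ref{cor vN}), and that neither hypothesis in (c) can be relaxed much (Proposition \ref{prop rates}).

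\section{Proof of the convergence theorems}\label{sec convergence}

Let $(R_n)$ be positive contractions and let $\xi\in H$. Put $A_n=1-R_n$, $\xi_0=\xi$, $\xi_n=R_n\xi_{n-1}$, and
\[
w_n=(\|\xi_{n-1}\|^2-\|\xi_n\|^2)^{1/2}.
\]
Then $\sum_nw_n^2\le\|\xi\|^2$. On $[0,1]$ the functions $(1-t)^2$, $1-t$ and $(1-t)t^2$ are all at most $1-t^2$. Hence
\begin{equation}\label{eq w}
\|\xi_{n-1}-\xi_n\|\le w_n,\qquad \|A_n^{1/2}\xi_{n-1}\|\le w_n,\qquad \|A_n^{1/2}\xi_n\|\le w_n.
\end{equation}
Since $\xi_{n-1}-\xi_n=A_n\xi_{n-1}$, it follows that
\begin{equation}\label{eq pair}
|\ip{\xi_{n-1}-\xi_n,\eta}|\le w_n\|B^{1/2}\eta\|\qquad(\eta\in H,\ B\ge A_n).
\end{equation}

Estimating the distance travelled by the loss of norm is a classical approach to products of projections \cite{Hal,Sak}. No such estimate is uniform in the number of factors, even for decreasing sequences \cite[Proposition 2.1]{AMO}. The next result shows that a power of the number of factors can be tolerated.

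\begin{proposition}\label{prop criterion}
Let $(R_n)$ be $d$-decreasing and let $0<\theta\le1$. Suppose that $\sum_nd(n)^{-1-\theta}=\infty$ and that
\begin{equation}\label{eq halperin}
\|\xi_a-\xi_b\|^2\le9(b-a)^\theta(\|\xi_a\|^2-\|\xi_b\|^2)\qquad(0\le a<b).
\end{equation}
Then $\xi_n\to P\xi$, where $P$ is the projection onto $\bigcap_n\ker A_n$.
\end{proposition}

By \eqref{eq w} and the Cauchy--Schwarz inequality, \eqref{eq halperin} always holds with $\theta=1$. Chains do better.

\begin{lemma}\label{lem third}
If the $R_n$ form a chain, then \eqref{eq halperin} holds with $\theta=1/3$.
\end{lemma}

\begin{proof}
Put $N=b-a$, $E=\sum_{a<n\le b}w_n^2$ and $D(i,j)=\|\xi_i-\xi_j\|^2$. Let $\Delta^2$ be the maximum of $D(i,j)$ over $a\le i\le j\le b$. We may assume $\Delta>0$, so that $E>0$. Set $\tau=4E/\Delta$.

Start from a pair $(i,j)$ at which the maximum is attained. We shrink the set $\{i+1,\dots,j\}$ until it is empty, each time deleting its first or its last element. This replaces $(i,j)$ by $(i+1,j)$ or by $(i,j-1)$. The rule is as follows.

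If $w_n>\tau$ for some $n\in\{i+1,j\}$, delete such an $n$. Then $D^{1/2}$ changes by at most $w_n$, so $D$ drops by at most $2\Delta w_n\le2\Delta w_n^2/\tau$.

Otherwise $w_{i+1},w_j\le\tau$. If $A_{i+1}\le A_j$, delete $i+1$. By \eqref{eq w} and \eqref{eq pair},
\[
D(i,j)-D(i+1,j)=w_{i+1}^2-2\re\ip{\xi_i-\xi_{i+1},\xi_j}\le w_{i+1}^2+2w_{i+1}w_j\le3\tau w_{i+1}.
\]
In the remaining case $A_j\le A_{i+1}$, and we delete $j$. Then
\[
D(i,j)-D(i,j-1)=-w_j^2+2\re\ip{\xi_{j-1}-\xi_j,\xi_i}\le2w_jw_{i+1}\le3\tau w_j.
\]

Each index is deleted at most once, and $D=0$ at the end. Therefore
\[
\Delta^2\le\frac{2\Delta E}{\tau}+3\tau\sqrt{NE}=\frac{\Delta^2}{2}+\frac{12N^{1/2}E^{3/2}}{\Delta}.
\]
This gives $\Delta^2\le24^{2/3}N^{1/3}E\le9N^{1/3}E$.
\end{proof}

The idea of following an operator monotone function of the current factor along the orbit is taken from \cite[\S2]{AMO}. Here we use resolvents whose scale shrinks with time, and the resulting quantity decreases only up to a summable error.

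\begin{proof}[Proof of Proposition \ref{prop criterion}]
Define $n_0=1$, $n_j'=n_j+d(n_j)$ and $n_{j+1}=n_j'+d(n_j')$, and put $B_j=A_{n_j'}$. Then
\begin{equation}\label{eq B}
A_n\le B_j\quad(n\le n_j),\qquad B_j\le A_n\quad(n\ge n_{j+1}).
\end{equation}
In particular $(B_j)$ is increasing. The lengths $\ell_j=n_j-n_{j-1}$ are nondecreasing and satisfy $\ell_j\le2d(n_j)$. Splitting the series at the points $n_j$ and $n_j'$ gives $\sum_nd(n)^{-1-\theta}\le2\sum_{j\ge0}d(n_j)^{-\theta}$. Hence $\sum_j\ell_j^{-\theta}=\infty$.

Write $x_j=\xi_{n_j}$, and for $j\ge1$ put
\[
E_j=\sum_{n_{j-1}<n\le n_{j+2}}w_n^2,\qquad\kappa_j=27\ell_{j+1}^\theta.
\]
Since $\sum_jE_j<\infty$ and $\sum_j\kappa_j^{-1}=\infty$, we have
\begin{equation}\label{eq liminf}
\liminf_{j\to\infty}\kappa_jE_j=0.
\end{equation}
Choose $k$ with $n_{j+1}<k\le n_{j+1}+\ell_j$ and $w_k^2\le E_j/\ell_j$, and set $z_j=\xi_k$. Note that $k-n_{j-1}\le3\ell_{j+1}$. By \eqref{eq w}, \eqref{eq B} and \eqref{eq halperin},
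\begin{equation}\label{eq z}
\|B_j^{1/2}z_j\|^2\le E_j/\ell_j,\qquad\|x-z_j\|^2\le\kappa_jE_j\quad(x\in\{x_{j-1},x_j\}).
\end{equation}

Fix $0<\ve\le1$ and define
\[
\lambda_j=\frac{\ve}{\ell_j\kappa_j},\qquad h_j=(1+\lambda_j^{-1}B_j)^{-1},\qquad\Phi_j=\ip{h_jx_j,x_j}.
\]
The operators $\lambda_j^{-1}B_j$ increase, so the $h_j$ decrease. Also $\|B_j^{1/2}h_j\|\le\lambda_j^{1/2}$, and $h_j$ is a contraction commuting with $B_j$. For $x\in\{x_{j-1},x_j\}$, \eqref{eq z} therefore gives
\[
\|B_j^{1/2}h_jx\|\le\|B_j^{1/2}z_j\|+\lambda_j^{1/2}\|x-z_j\|\le2(E_j/\ell_j)^{1/2}.
\]
Using \eqref{eq pair} and \eqref{eq B}, we obtain for $j\ge2$
\begin{align*}
\Phi_j-\Phi_{j-1}&\le\ip{h_jx_j,x_j}-\ip{h_jx_{j-1},x_{j-1}}
=\re\ip{x_j-x_{j-1},h_j(x_j+x_{j-1})}\\
&\le4(E_j/\ell_j)^{1/2}\sum_{n_{j-1}<n\le n_j}w_n\le4E_j.
\end{align*}
On the other hand, $0\le1-h_j\le1$ and $1-h_j\le\lambda_j^{-1}B_j$. So \eqref{eq z} yields
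\[
\|x_j\|^2-\Phi_j=\|(1-h_j)^{1/2}x_j\|^2\le2\lambda_j^{-1}\|B_j^{1/2}z_j\|^2+2\|x_j-z_j\|^2\le2(\ve^{-1}+1)\kappa_jE_j.
\]
Together with \eqref{eq liminf}, these two estimates show that for every $J\ge1$,
\[
\lim_{n\to\infty}\|\xi_n\|^2\le\Phi_J+4\sum_{j>J}E_j.
\]

Only $\Phi_J$ depends on $\ve$. As $\ve\to0$ it tends to $\|P_Jx_J\|^2$, where $P_J$ is the projection onto $\ker B_J$. By \eqref{eq B}, $P_JR_n=P_J$ for $n\le n_J$, so $P_Jx_J=P_J\xi$. Each $B_J$ is one of the $A_n$, so \eqref{eq B} also shows that $P_J$ decreases to $P$. Letting $J\to\infty$ gives $\lim_n\|\xi_n\|\le\|P\xi\|$. Since $P\xi_n=P\xi$, we conclude that $\|\xi_n-P\xi\|^2=\|\xi_n\|^2-\|P\xi\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm delay}]
Apply Proposition \ref{prop criterion} with $\theta=1/3$ for (1), and with $\theta=1$ for the sufficiency in (2).

For the necessity, suppose that $\sum_nd(n)^{-2}<\infty$. We use a slow passage through an orthonormal basis $(e_j)_{j\ge0}$, as in \cite[Non-example 2.5]{Ando}. Put
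\[
u(j+s)=\cos(\pi s/2)e_j+\sin(\pi s/2)e_{j+1}\qquad(j\ge0,\ 0\le s<1),
\]
and
\[
\alpha_k=\frac{2}{d(\lceil k/2\rceil)}+\frac4k,\qquad t_n=\sum_{k\le n}\alpha_k.
\]
Then $\sum_k\alpha_k^2<\infty$. Moreover $t_{n+d(n)}-t_n\ge2$: use the first term of $\alpha_k$ if $d(n)\le n$, and the second term otherwise.

Choose $n_0$ with $\sum_{k>n_0}\alpha_k^2<1/4$. Let $R_n=1$ for $n\le n_0$. For $n>n_0$, let $R_n$ be the projection onto the closed span of $u(t_n)$ and the $e_i$ with $i\ge\lfloor t_n\rfloor+2$. This sequence is $d$-decreasing. For $n>n_0$ we have $R_nu(t_{n-1})=\ip{u(t_{n-1}),u(t_n)}u(t_n)$, and the inner product is at least $1-2\alpha_n^2$ because $u$ is $\pi/2$-Lipschitz. Hence $R_n\cdots R_1u(t_{n_0})=\gamma_nu(t_n)$ with $\gamma_n\ge1/2$. These vectors tend to $0$ weakly but not in norm, so they do not converge in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
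Suppose that $|\sigma(n)-n|\le Cn^{3/4}$ for all $n$. If $m>n$ and $\sigma(m)<\sigma(n)$, then $m-n<2Cm^{3/4}$, which forces $m\le2n$ or $m<(4C)^4$. In either case $m-n<C'n^{3/4}$, where $C'$ depends only on $C$. So the chain $R_n=T_{\sigma(n)}$ is $d$-decreasing for $d(n)=\lceil C'n^{3/4}\rceil$, and $\sum_nd(n)^{-4/3}=\infty$. Since $\sigma$ is proper, $\bigcap_n\ker(1-R_n)=\ker(1-T)$. Now apply Theorem \ref{thm delay}(1).
\end{proof}

\section{Counterexample to the generalized Paszkiewicz conjecture}\label{sec counterexample}

As in \cite{Pas,KM,KP}, divergence will come from carrying a vector along an orthonormal sequence with summable errors. The difficulty is that all factors must lie in one chain, and must be used in nearly decreasing order. We first make a single quarter turn, with error about $1/M$, using about $M$ projections from \emph{two} chains. We then merge the chains by weakening one of them by a factor of about $M^2$. The $j$th turn will have $M\approx j$, so it takes about $j^3$ steps and occurs near time $j^4$. This accounts for the exponent $3/4$.

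\begin{proposition}\label{prop two chains}
Let $m\in\N$, $M=2^m$ and $N=32m^2(m+1)^2M$. There are a finite-dimensional Hilbert space $K$, orthonormal vectors $e,e'\in K$, and projections $F_1,\dots,F_N,G_1,\dots,G_N$ on $K$ with the following properties.
\begin{itemize}
\item[(1)] The $F_i$ form a chain, and the $G_i$ form a chain.
\item[(2)] $G_ie=G_ie'=0$ for all $i$.
\item[(3)] $\|(1-F_N)(1-G_N)\cdots(1-F_1)(1-G_1)e-e'\|\le36m/M$.
\end{itemize}
\end{proposition}

Property (2) is what will allow consecutive turns to be joined. We write $P_U$ for the projection onto a subspace $U$. For contractions $C_i$ and vectors $\eta_i$, we often use
\begin{equation}\label{eq tele}
\|C_n\cdots C_1\eta_0-\eta_n\|\le\sum_{i=1}^n\|C_i\eta_{i-1}-\eta_i\|.
\end{equation}

The first lemma is a form of the classical estimate for alternating projections in terms of the angle between the subspaces \cite{Aro}.

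\begin{lemma}\label{lem angle}
Let $U,V,W$ be subspaces of a finite-dimensional Hilbert space, with $0\ne W\subset U\cap V$. Suppose that an operator $Q$ fixes one of $U,V$ pointwise and maps the other into $W$. Then
\[
\|(P_UP_V)^r-P_W\|\le\exp\bigl(-r/(2\|Q\|^2)\bigr)\qquad(r\in\N).
\]
\end{lemma}

\begin{proof}
By taking adjoints, we may assume that $Q$ fixes $V$. For $v\in V\ominus W$ we have $Q(v-P_Uv)\in v+W$, so $\|v\|\le\|Q\|\,\|v-P_Uv\|$. Hence $\|P_Uv\|^2\le(1-\|Q\|^{-2})\|v\|^2$. Now use $(P_UP_V)^r-P_W=(P_U(P_V-P_W))^r$.
\end{proof}

The next lemma provides a short path whose past and future meet at a definite angle at every point. Its increments behave like a conditional basis, and the estimate is the dyadic argument of Rademacher and Menshov.

\begin{lemma}\label{lem path}
Let $m\in\N$ and $M=2^m$. There is a Hilbert space $X$ with a basis of unit vectors $u_0,\dots,u_M$ such that:
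\begin{itemize}
\item[(1)] $u_0\perp u_M$, and $\rho=\prod_{n=1}^M\ip{u_{n-1},u_n}$ satisfies $0\le1-\rho\le6m/M$;
\item[(2)] for $0\le n\le M$ there is an operator $Q_n$ on $X$ with $\|Q_n\|\le m+1$, $Q_nu_i=u_i$ for $i\le n$, and $Q_nu_i\in\C u_n$ for $i\ge n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of half-open dyadic subintervals of $[0,1)$ of length at least $1/M$. For $\alpha\in\C$ and a function $\phi$ that is constant on each dyadic interval of length $1/M$, put
\[
z(\alpha,\phi)=\Bigl(\alpha-\int_0^1\phi,\ \Bigl(\int_I\phi\Bigr)_{I\in\mathcal D}\Bigr)\in\C\oplus\ell^2(\mathcal D).
\]
The linear map $z$ is injective. Let $X$ be its range, $\tilde u_n=z(1,1_{[0,n/M)})$ and $u_n=\tilde u_n/\|\tilde u_n\|$.

The vectors $\tilde u_n$ have nonnegative coordinates, and $\tilde u_0\perp\tilde u_M$. With $t=n/M$,
\[
\|\tilde u_n\|^2\ge(1-t)^2+t^2\ge\tfrac12,\qquad\|\tilde u_n-\tilde u_{n-1}\|^2=(m+2)/M^2.
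\]
Thus $1-\ip{u_{n-1},u_n}\le\operatorname{dist}(u_n,\C u_{n-1})^2\le2(m+2)/M^2\le6m/M^2$, which proves (1).

Define $Q_nz(\alpha,\phi)=z(\alpha,\phi1_{[0,t)})$. Only the norm bound needs proof. Let $z=z(\alpha,\phi)$ be a unit vector. The interval $[t,1)$ is a disjoint union of at most $m$ members of $\mathcal D$, and so is each $I\cap[0,t)$ with $I\in\mathcal D$. The first coordinate of $Q_nz$ is that of $z$ plus $\int_t^1\phi$, so it contributes at most $m+1$ to $\|Q_nz\|^2$. At most $m$ intervals $I\in\mathcal D$ contain $t$ in their interior, and each contributes at most $m$. Every other coordinate is either unchanged or replaced by $0$. Hence $\|Q_nz\|^2\le(m+1)+m^2+1\le(m+1)^2$.
\end{proof}

The following operation will be used twice. Let $Z_1,Z_2,\dots$ be finitely or infinitely many Hilbert spaces, each with a marked orthonormal pair $(a_k,b_k)$, and let $Z_k^\circ=Z_k\ominus\spn\{a_k,b_k\}$. Their \emph{concatenation} is
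\[
\C f_0\oplus Z_1^\circ\oplus\C f_1\oplus Z_2^\circ\oplus\C f_2\oplus\cdots,
\]
where the $f_k$ are unit vectors. We identify $Z_k$ with $\C f_{k-1}\oplus Z_k^\circ\oplus\C f_k$ by $a_k=f_{k-1}$ and $b_k=f_k$. Then $Z_k^\circ\perp Z_l$ for $l\ne k$, and $Z_k\perp Z_l$ for $|k-l|\ge2$.

\begin{proof}[Proof of Proposition \ref{prop two chains}]
\emph{Step 1: two chains of subspaces of $X\oplus X$.}
Let $Z=X\oplus X$, with $X$ as in Lemma \ref{lem path}. Write $u_n$ for $(u_n,0)$ and $v_n$ for $(0,u_n)$, and put $Y=0\oplus X$. Mark the orthonormal pair
\[
a=(u_0+v_0)/\sqrt2,\qquad b=u_M.
\]
For $0\le n\le M$ define
\begin{align*}
U_n^1&=\spn\{u_n,\dots,u_M\}\oplus Y,&U_n^2&=\spn\{b,v_0,\dots,v_n\},\\
V_n^1&=\spn\{u_0,\dots,u_n\}\oplus Y,&V_n^2&=\spn\{a,v_n,\dots,v_M\},\\
W_n^1&=\C u_n\oplus Y,&W_n^2&=\C v_n.
\end{align*}
Then $W_n^s\subset U_n^s\cap V_n^s$ for $s=1,2$, and
\begin{equation}\label{eq flags}
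\begin{aligned}
\spn\{b,v_0\}&=U_0^2\subset\dots\subset U_M^2=U_M^1\subset\dots\subset U_0^1=Z,\\
\spn\{a,v_M\}&=V_M^2\subset\dots\subset V_0^2=V_0^1\subset\dots\subset V_M^1=Z.
\end{aligned}
\end{equation}
The operator $Q_n\oplus1$ fixes $V_n^1$ and maps $U_n^1$ into $W_n^1$. The operator
\[
(x,y)\mapsto\bigl(\ip{x,u_M}u_M,\ Q_n(y-\ip{x,u_0}u_0)\bigr)\qquad(x,y\in X)
\]
fixes $U_n^2$, annihilates $a$, and maps $V_n^2$ into $W_n^2$. Both operators have norm at most $\sqrt2(m+1)$. With $r=8m(m+1)^2$, Lemma \ref{lem angle} gives
\begin{equation}\label{eq local}
\|(P_{U_n^s}P_{V_n^s})^r-P_{W_n^s}\|\le e^{-2m}\le M^{-2}.
\end{equation}

\emph{Step 2: two chains of subspaces of $K$.}
Let $K$ be the concatenation of $2m$ copies $Z_1,\dots,Z_{2m}$ of $Z$. Let $g_k$ and $g_k'$ be the copies of $v_0$ and $v_M$ in $Z_k$. Then $g_k\in\C f_{k-1}\oplus Z_k^\circ$ and $g_k'\in Z_k^\circ$. Write $K=K_k^-\oplus Z_k\oplus K_k^+$, where $K_k^-$ and $K_k^+$ collect the summands to the left and to the right of $Z_k$. Put
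\[
J_k^-=\spn\{g_i:i<k\}\subset K_k^-,\qquad J_k^+=\spn\{g_i':i>k\}\subset K_k^+.
\]
Placing the subspaces of Step 1 in $Z_k$, define
\begin{align*}
U_{k,n}^s&=J_k^-\oplus U_n^s\oplus K_k^+,\\
V_{k,n}^s&=K_k^-\oplus V_n^s\oplus J_k^+,\\
W_{k,n}^s&=J_k^-\oplus W_n^s\oplus J_k^+.
\end{align*}
The estimate \eqref{eq local} holds for these subspaces too, since the difference of operators in question vanishes on $K_k^-\oplus K_k^+$.

By \eqref{eq flags}, the $U_{k,n}^s$ with $k$ fixed are nested. The smallest of them is $J_k^-\oplus\spn\{g_k,f_k\}\oplus K_k^+$. This equals $J_{k+1}^-\oplus Z_{k+1}\oplus K_{k+1}^+$, the largest one with index $k+1$. So all the $U_{k,n}^s$ are nested. Likewise, the largest $V_{k,n}^s$ with index $k$ is $K_k^-\oplus Z_k\oplus J_k^+$. This equals $K_{k+1}^-\oplus\spn\{f_k,g_{k+1}'\}\oplus J_{k+1}^+$, the smallest one with index $k+1$. So all the $V_{k,n}^s$ are nested, and each contains the smallest one with index $1$, namely
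\begin{equation}\label{eq bottom}
\spn\{f_0,g_1',\dots,g_{2m}'\}.
\end{equation}

\emph{Step 3: the orbit.}
Let $\beta_k=2^{-k/2}$. For $0\le k\le2m$ put
\[
x_k=\sum_{1\le i\le k}\beta_ig_i+\beta_kf_k,\qquad y_k=\sum_{1\le i\le k}\beta_ig_i+\sum_{k<i\le2m}\beta_ig_i'.
\]
Set $e=x_0=f_0$ and $e'=y_0/\|y_0\|$. These vectors are orthonormal and lie in \eqref{eq bottom}. Since $\|y_0\|^2=1-M^{-2}$, we have $\|y_0-e'\|\le M^{-2}$. Also $\|x_{2m}-y_{2m}\|=1/M$.

Let $\Pi_k^s=P_{W_{k,M}^s}\cdots P_{W_{k,1}^s}$. In $Z_k$ we have $\beta_{k-1}f_{k-1}=\beta_k(u_0+v_0)$. The product $\Pi_k^1$ fixes $J_k^-$ and $v_0=g_k$, and sends $u_0$ to $\rho u_M=\rho f_k$. The product $\Pi_k^2$ fixes $J_k^-\oplus J_k^+$ and sends $g_k$ to $\rho g_k'$. Therefore
\[
\|\Pi_k^1x_{k-1}-x_k\|=\|\Pi_k^2y_k-y_{k-1}\|=(1-\rho)\beta_k.
\]
As $\sum_{k\ge1}\beta_k<5/2$, \eqref{eq tele} gives
\[
\|\Pi_1^2\cdots\Pi_{2m}^2\,\Pi_{2m}^1\cdots\Pi_1^1e-e'\|\le5(1-\rho)+M^{-1}+M^{-2}\le32m/M.
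\]
This product has $4mM$ factors $P_{W_{k,n}^s}$. Replace each of them by $(P_{U_{k,n}^s}P_{V_{k,n}^s})^r$. By \eqref{eq local}, the product changes by at most $4m/M$ in norm. It now has the form in (3) with $N=4mMr$, where each $1-F_i$ is some $P_{U_{k,n}^s}$ and each $1-G_i$ is some $P_{V_{k,n}^s}$. Properties (1) and (2) follow from Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
\emph{Step 1: weights.}
For $j\in\N$ put
\[
m_j=m_0+\lceil\log_2(j\log^3(j+2))\rceil,\qquad M_j=2^{m_j},
\]
where the integer $m_0\ge4$ will be fixed in Step 3. Apply Proposition \ref{prop two chains} with $m=m_j$. This gives a space $H_j$ with a marked pair $(e,e')$, a length $N_j$, and two chains of projections $\sF_j$ and $\sG_j$. Identify $H$ with the concatenation of the $H_j$, and call the marked pair of $H_j$ $(e_j,e_{j+1})$. Extend the projections by zero on $H_j^\perp$.

Let $(c_j)$ be a nonincreasing sequence in $(0,1/4]$ tending to $0$, and put
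\[
\ve_j=c_{j+1}m_{j+1}^{-4}M_{j+1}^{-2}.
\]
We give one chain of $H_j$ the weight $c_j$ and call it \emph{heavy}. The other has weight $\ve_j$ and is called \emph{light}. The heavy chain is $\sF_j$ if $j$ is odd, and $\sG_j$ if $j$ is even. For a chain $\sC$, write $\omega_\sC$ for its weight and $E_\sC$ for its largest member.

\emph{Step 2: merging the chains.}
Order the chains as follows:
\[
\sG_1\prec\sG_3\prec\sF_2\prec\sG_2\prec\sF_1\prec\sG_5\prec\sF_4\prec\sG_4\prec\sF_3\prec\cdots.
\]
That is, $\sG_1$ is followed by the groups $(\sG_{2k+1},\sF_{2k},\sG_{2k},\sF_{2k-1})$ for $k=1,2,\dots$. Both chains of $H_i$ precede both chains of $H_j$ when $j\ge i+3$. For $E\in\sC$ define
\[
D_\sC=\sum_{\sC'\prec\sC}\omega_{\sC'}E_{\sC'},\qquad A(\sC,E)=D_\sC+\omega_\sC E.
\]
These operators have finite rank. They are positive contractions, because $\sum_jP_{H_j}\le2$ and $c_j+\ve_j\le1/2$. They increase with $E$ for fixed $\sC$, and $A(\sC,E)\le D_{\sC'}\le A(\sC',E')$ if $\sC\prec\sC'$. So they form a single chain.

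By Proposition \ref{prop two chains}(2), the members of $\sG_i$ vanish on $H_j$ for all $i\ne j$. Hence only $\sG_j$, $\sF_{j-1}$, $\sF_j$ and $\sF_{j+1}$ can act nontrivially on $H_j$ (omit $\sF_0$ if $j=1$). These four chains occur in the order
\begin{align*}
&\sG_j\prec\sF_{j-1}\prec\sF_{j+1}\prec\sF_j&&(j\text{ odd}),\\
&\sF_j\prec\sG_j\prec\sF_{j-1}\prec\sF_{j+1}&&(j\text{ even}).
\end{align*}
In both lists the light chain of $H_j$ comes first, and only light chains precede the heavy chain of $H_j$. Consequently
\begin{equation}\label{eq D}
\begin{aligned}
D_\sC|_{H_j}&=0&&\text{if $\sC$ is the light chain of $H_j$},\\
\|D_\sC|_{H_j}\|&\le3c_jm_j^{-4}M_j^{-2}&&\text{if $\sC$ is the heavy chain of $H_j$}.
\end{aligned}
\end{equation}

\emph{Step 3: divergence.}
Let $\Lambda_j=\log(2N_jM_j)$, which is comparable to $m_j$. Take the product of Proposition \ref{prop two chains}(3) for $H_j$. Replace each factor $1-E$, with $E\in\sC$, by $\lceil\Lambda_j/\omega_\sC\rceil$ copies of $1-\omega_\sC E$. Each of these $2N_j$ replacements has error at most $e^{-\Lambda_j}$. So the new product sends $e_j$ to within $37m_j/M_j$ of $e_{j+1}$, and the intermediate vectors stay in the unit ball of $H_j$.

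Next replace each factor $1-\omega_\sC E$ by $1-A(\sC,E)$, and call the resulting string of factors \emph{stage $j$}. It has $O(m_j^5M_j/c_j)$ factors from the heavy chain. Apply \eqref{eq tele} to the intermediate vectors just mentioned, and use \eqref{eq D}. We find that stage $j$ sends $e_j$ to within
\[
\delta_j\le Cm_j/M_j
\]
of $e_{j+1}$, where $C$ is an absolute constant. Fix $m_0$ so large that $\sum_jCm_j/M_j<1/2$.

Let $R_1,R_2,\dots$ be the factors of stages $1,2,\dots$ in the order in which they are applied. Let $\nu_j$ be the number of factors in stage $j$, and put $n_j=\nu_1+\dots+\nu_j$. By \eqref{eq tele},
\[
\|R_{n_j}\cdots R_1e_1-e_{j+1}\|<1/2\qquad(j\in\N).
\]
The $e_j$ are orthonormal, so the sequence $R_n\cdots R_1e_1$ is not Cauchy.

\emph{Step 4: the permutation.}
Sort the factors $R_n=1-A(\sC,E)$ first by $\sC$ and then by increasing $E$, breaking ties arbitrarily. Each $\sC$ accounts for finitely many factors. We thus obtain a sequence $T_1\ge T_2\ge\cdots$ and a permutation $\sigma$ with $R_n=T_{\sigma(n)}$. By Step 3, $S_n^\sigma$ does not converge strongly.

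The limit of the $T_k$ is $T=1-\sum_\sC\omega_\sC E_\sC$. Let $R_n$ belong to stage $j\ge4$. In the sorted list it follows all factors of stages $i\le j-3$ and precedes all factors of stages $i\ge j+3$. Hence
\begin{equation}\label{eq position}
n_{j-3}<\sigma(n)\le n_{j+2},\qquad0\le T_{\sigma(n)}-T\le\sum_{i\ge j-2}2c_iP_{H_i}\le4c_{j-2}.
\end{equation}
In particular $\|T_k-T\|\to0$.

Write $\asymp$ for equality up to constant factors as $j\to\infty$. We have $m_j\asymp\log j$ and $M_j\asymp j\log^3j$, so
\begin{equation}\label{eq length}
\nu_j\asymp N_j\Lambda_j/\ve_j\asymp m_j^9M_j^3/c_{j+1}\asymp j^3(\log j)^{18}/c_{j+1}.
\end{equation}
Now choose $c_j=1/m_j$. Then $\nu_j\asymp j^3\log^{19}j$ and $n_j\asymp j^4\log^{19}j$. For $n_{j-1}<n\le n_j$, \eqref{eq position} gives
\[
|\sigma(n)-n|\le n_{j+2}-n_{j-3}\asymp j^3\log^{19}j\asymp n^{3/4}(\log n)^{19/4}.\qedhere
\]
\end{proof}

\begin{remark}
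The exponent $1/3$ in Lemma \ref{lem third} is optimal. Stage $j$ consists of $\nu_j$ factors from a chain. It moves $e_j$ by a distance of order $1$ and lowers its squared norm by at most $2\delta_j$. With $c_j=1/m_j$ we have $\delta_j=O(\nu_j^{-1/3}(\log\nu_j)^{13/3})$.
\end{remark}

We close by returning to conditions (a) and (c) of the introduction.

\begin{corollary}\label{cor vN}
Let $\mathscr M$ be a von Neumann algebra on $H$. Conjecture \ref{conj} holds for every decreasing sequence of positive contractions in $\mathscr M$ if and only if $\mathscr M$ is finite.
\end{corollary}

\begin{proof}
The finite case is in \cite[\S3]{AMO}. If $\mathscr M$ is not finite, it contains a non-unitary isometry $v$. The elements $v^i(1-vv^*)v^{*k}$, $i,k\ge0$, are nonzero matrix units. They define a normal $*$-homomorphism $\pi\colon\mathbb B(\ell^2)\to\mathscr M$ that is unitarily equivalent to $x\mapsto(x\otimes1)\oplus0$. Take $(T_n)$ and $\sigma$ from Theorem \ref{thm main}(2), acting on $\ell^2$. The positive contractions $1-\pi(1-T_n)\in\mathscr M$ decrease. Their products in the order $\sigma$ are $1-\pi(1)+\pi(S_n^\sigma)$, which do not converge strongly.
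\end{proof}

\begin{proposition}\label{prop rates}
For each of the following conditions, there is an example satisfying it in which $S_n^\sigma$ does not converge strongly.
\begin{itemize}
\item[(1)] $\sigma$ is a permutation and $\|T_k-T\|=O(k^{-1}\log^4k)$.
\item[(2)] $\sigma$ is proper and $\sum_k\|T_k-T\|<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Use the construction above with $c_j=2^{-j-1}$. Let $k=\sigma(n)$, where $R_n$ belongs to stage $j$ and $j$ is large. By \eqref{eq position} and \eqref{eq length}, we have $\|T_k-T\|=O(2^{-j})$, $k=O(2^jj^4)$ and $2^j=O(k)$. This proves (1).

For (2), list each pair $(\sC,E)$ only once when sorting. Then $R_n=T_{\sigma(n)}$ for a decreasing sequence $(T_k)$ and a proper map $\sigma$. Stage $j$ contributes at most $2N_j=O(j^2)$ terms $T_k$, each with $\|T_k-T\|=O(2^{-j})$. So the series converges.
\end{proof}

Thus in (c), which is \cite[Proposition 3.12]{AMO}, the summability cannot be weakened to $\sum_k\|T_k-T\|^p<\infty$ for any $p>1$, and the bound on the fibres of $\sigma$ cannot be dropped.

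\end{document}
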